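\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ux}{\underline{x}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Zb}{\overline{Z}}

\begin{document}

\title[Hawkes processes on random graphs: a short proof]
{A short proof of the law of large numbers for Hawkes processes
on inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
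Agathe-Nerine showed that Hawkes processes interacting on a large inhomogeneous
random graph are close to independent Poisson processes, for almost every graph.
The approximation holds on average over the neurons or uniformly, according to the
norm in which the graphs converge. We obtain both statements from one short
argument. The limit intensity is an approximate fixed point of the contraction that
defines the finite system, and its defect is estimated without ever sampling the
limit kernel. The argument needs no bound on the outdegrees, and neither higher
moments nor piecewise continuity of the kernel.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Biological and mathematical context}

A spike emitted by a neuron modifies, for some time, the firing rates of the neurons
that receive it. Hawkes processes \cite{Hawkes,BM} are a standard model for this
mechanism. When all neurons are connected, they become independent Poisson processes
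as the population grows \cite{DFH}. The same is true when the synaptic weights are a
regular function of the positions, and the limit is then related to the neural field
equation \cite{CDLO}.

Interaction along a random graph was first studied for diffusions, see
\cite{DGL,OR,Lucon,BCW}. For Hawkes processes, the quenched Law of Large Numbers
(LLN) on diluted inhomogeneous graphs is due to Agathe-Nerine
\cite[Theorems 3.10 and 3.12]{AN}. Later works consider long time scales for bounded
kernels and exponential memory \cite{AN2}, inhibition on Erd\H{o}s--R\'enyi graphs
\cite{Stiefel}, or limits that are themselves spatial Hawkes processes \cite{BLM}.
We know of no other proof of the LLN in the generality of \cite{AN}.

The proof in \cite{AN}, which builds on \cite{Lucon}, splits the error into five
terms and estimates them once for each theorem. Its longest part
\cite[Section 8.4]{AN} compares the limit kernel $W$ with its samples $W(x_i,x_j)$.
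This comparison uses truncation, martingale concentration, the strong law for
$U$-statistics, mollification and Sklar's theorem.

\subsection{The model and our approach}

Neuron $i\in\{1,\dots,N\}$ has a position $x_i\in I\subset\R^d$, and its spike count
$Z_i^{(N)}$ has intensity
\begin{equation}\label{eq:micro}
\lambda_i^{(N)}(t)=f\Big(u_0(t,x_i)+\sum_{j=1}^N A_{ij}
\int_{(0,t)}h(t-s)\,dZ_j^{(N)}(s)\Big),
\end{equation}
where $A$ is the renormalised adjacency matrix of the graph. If the positions have
limit law $\nu$ and the graph has limit kernel $W$, the limit intensity solves
\begin{equation}\label{eq:macro}
\lambda(t,x)=f\Big(u_0(t,x)+\int_0^t h(t-s)\int_I W(x,y)\lambda(s,y)\,\nu(dy)\,ds\Big).
\end{equation}

Two changes shorten the proof. The main one is that the samples $W(x_i,x_j)$ are not
needed. By hypothesis, the mean graph of size $N$ is close to $W$, and so is the mean
graph of a large \emph{fixed} size $m$. The latter has finitely many blocks, so the
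ordinary LLN for the positions applies to it. Using two consecutive values of $m$
takes care of the boundaries of the blocks (Lemma \ref{lem:consistency}).

The second change is to integrate time out from the start. The vector $\delta$ of the
errors of the $N$ neurons then satisfies $\delta\le\rho+\theta A\delta$, where $\rho$
is the defect of $\lambda$ in \eqref{eq:micro} and $\theta$ is as small as we wish.
A geometric series gives both theorems at once, with no control of the outdegrees.

Several ingredients are borrowed. The fixed point construction by thinning comes from
\cite{BM,DFH}, the coupling and its variance estimate from \cite{DFH}, and the
exponential weight in time from \cite{Bielecki}. Concentration row by row is used in
\cite{DGL,Lucon,AN}, and union bounds over sign vectors in \cite{GV,OR}.
Approximation by step kernels is routine for graph limits \cite{Lovasz}, and our pair
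of partitions is a variant of the shifted grids of harmonic analysis. Besides basic
facts on Poisson integrals, the probabilistic results we quote are the classical
limit theorems for empirical measures.

\subsection{Organisation of the paper}

Section \ref{S:system} defines the finite system and its limit. Section \ref{S:conv}
states the LLN (Theorem \ref{thm:main}) and compares it with \cite{AN}.
Well-posedness is proved in Section \ref{S:proof-exist} and the LLN in Section
\ref{S:proof-conv}. No result of \cite{AN} is used in the proofs.

\section{The particle system and its limit}\label{S:system}

\subsection{Notation}

We fix $T>0$, a Borel set $I\subset\R^d$ and an absolutely continuous probability
measure $\nu$ on $I$. All functions are Borel. For $g:I\to\R$ and $v\in\R^N$, let
\[
\|g\|_1=\int_I|g|\,d\nu,\quad \|g\|_\infty=\sup_I|g|,\qquad
\|v\|_1=\frac1N\sum_{i=1}^N|v_i|,\quad \|v\|_\infty=\max_i|v_i|.
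\]
Vectors are compared coordinatewise, and $\one=(1,\dots,1)$. A kernel $K$ on $I^2$
acts by $Kg(x)=\int_I K(x,y)g(y)\nu(dy)$, and we set
\[
\|K\|_{\infty\to q}=\sup_{\|g\|_\infty\le1}\|Kg\|_q,\qquad q\in\{1,\infty\}.
\]
The dependence on $N$ is often left implicit. We write $\ux=(x_1,\dots,x_N)$ and
$g(\ux)=(g(x_i))_{i\le N}$.

\subsection{The model}

\begin{deff}\label{def:graph}
The following variables are defined for all $N$ under one probability $\PP$:
positions $\ux\in I^N$; edge indicators $(\xi_{ij})_{i,j\le N}$ which, given $\ux$,
are independent Bernoulli variables with parameters $p_{ij}=W_N(x_i,x_j)$, for some
$W_N:I^2\to[0,1]$; and dilution factors $\kappa_i^{(N)}\ge0$, allowed to depend on
both the positions and the edges. We put
\[
A_{ij}=\frac{\kappa_i^{(N)}}{N}\,\xi_{ij},\qquad
\Ab_{ij}=\frac{\kappa_i^{(N)}}{N}\,p_{ij},\qquad
\kappa_N=\max_i\kappa_i^{(N)}.
\]
\end{deff}

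Once these variables are frozen, the dynamics takes place on a second space
$(\Omega,(\mathcal F_t),\mathbf P)$, with expectation $\E$. It satisfies the usual
conditions and carries independent $(\mathcal F_t)$-Poisson measures $\pi_i$ on
$\R_+^2$ of intensity $ds\,dz$. For a predictable process $a$ with values in $\R_+^N$,
let
\[
Z_i^a(t)=\int_0^t\!\int_0^\infty\one_{\{z\le a_i(s)\}}\,\pi_i(ds,dz).
\]

\begin{deff}
The \emph{Hawkes process} is a solution of $Z^{(N)}=Z^{\lambda^{(N)}}$ on $[0,T]$,
with $\lambda^{(N)}$ given by \eqref{eq:micro}, such that $\E Z_i^{(N)}(T)<\infty$
for all $i$.
\end{deff}

\begin{hyp}\label{hyp:coef}
The function $f$ is $L_f$-Lipschitz, $h\in L^2([0,T])$, and $u_0$ is bounded and
continuous in $x$. Either $f\ge0$, or $f(x)=x$ and $u_0,h\ge0$.
\end{hyp}

\begin{prop}\label{prop:micro}
Under Hypothesis \ref{hyp:coef}, the Hawkes process exists and is pathwise unique.
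\end{prop}

\subsection{Large population limit process}

\begin{hyp}\label{hyp:W}
The kernel $W$ is nonnegative, and $x\mapsto W(x,\cdot)$ is a bounded continuous map
from $I$ to $L^1(\nu)$.
\end{hyp}

In particular, $Wg$ is bounded and continuous whenever $g$ is bounded.

\begin{prop}\label{prop:macro}
Under Hypotheses \ref{hyp:coef} and \ref{hyp:W}, equation \eqref{eq:macro} has
exactly one bounded nonnegative solution $\lambda$ on $[0,T]\times I$. Each function
$\lambda_t=\lambda(t,\cdot)$ is continuous.
\end{prop}

Both propositions are essentially known \cite{DFH,AN}. Their proofs take a few lines
and are given in Section \ref{S:proof-exist}.

\section{Convergence in large population}\label{S:conv}

\subsection{Coupling}

Set $\ell_i(t)=\lambda(t,x_i)$ and $\Zb=Z^\ell$. Under $\mathbf P$, the $\Zb_i$ are
independent Poisson processes with intensities $\ell_i$, driven by the same measures
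$\pi_i$ as $Z^{(N)}$.

\subsection{Hypotheses}

\begin{hyp}\label{hyp:pos}
The positions follow one of two scenarios.
\begin{enumerate}
\item The vector $\ux$ lists, in lexicographic order, the first $N$ terms of an
i.i.d.\ sequence with law $\nu$.
\item $I=[0,1]$, $\nu$ is the Lebesgue measure and $x_i=i/N$.
\end{enumerate}
\end{hyp}

\begin{hyp}\label{hyp:dil}
There is a constant $C_W$ such that, $\PP$-almost surely,
\[
\|\Ab\one\|_\infty\le C_W\ \text{ for all }N,
\qquad\text{and}\qquad \kappa_N=o(N/\log N).
\]
\end{hyp}

Matrices are turned into kernels with the partition of \cite[Lemma 3.5]{AN}. Write
$x^{(1)}$ for the first coordinate of $x$, and let
$F(x)=\nu\{y:y^{(1)}\le x^{(1)}\}$. This function is continuous and maps $\nu$ to the
uniform law on $[0,1]$. We remove from $I$ the null set $\{F=0\}$, which almost
surely contains no position. The \emph{cells of level $N$},
\[
B_i^{(N)}=\Big\{x\in I:\ \frac{i-1}N<F(x)\le\frac iN\Big\},\qquad 1\le i\le N,
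\]
then partition $I$ into sets of measure $1/N$. The mean graph is represented by the
step kernel $K_N$ equal to $\kappa_i^{(N)}p_{ij}$ on $B_i^{(N)}\times B_j^{(N)}$.

\subsection{Convergence}

\begin{thm}\label{thm:main}
Assume Hypotheses \ref{hyp:coef}, \ref{hyp:W}, \ref{hyp:pos} and \ref{hyp:dil}. Let
$q\in\{1,\infty\}$, and suppose that
\begin{equation}\label{eq:eps}
\varepsilon_N:=\|K_N-W\|_{\infty\to q}\xrightarrow[N\to\infty]{}0
\qquad\PP\text{-almost surely}.
\end{equation}
Then $\|\Delta^{(N)}\|_q\to0$ $\PP$-almost surely, where
\[
\Delta_i^{(N)}=\E\Big[\sup_{t\le T}\big|Z_i^{(N)}(t)-\Zb_i(t)\big|\Big],
\qquad 1\le i\le N.
\]
\end{thm}

Theorem \ref{thm:main} is proved in Section \ref{S:proof-conv}.

\begin{remark}
The case $q=\infty$ contains \cite[Theorem 3.12]{AN}. The case $q=1$ contains
\cite[Theorem 3.10]{AN}, which is stated with the cut norm
$\|K\|_\Box=\sup_{S,S'}|\int_{S\times S'}K\,d\nu\,d\nu|$. Indeed
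$\|K\|_{\infty\to1}\le4\|K\|_\Box$, since a function with values in $[-1,1]$ is a
difference of two averages of indicators.

The other assumptions of \cite{AN} imply ours. There, $u_0$ is Lipschitz in $x$, the
map $x\mapsto W(x,\cdot)$ is bounded and H\"older in $L^1(\nu)$, and
$\kappa_N^2w_N=o(N/\log N)$ for some $w_N\ge\max(1/\kappa_N,\max_{i,j}p_{ij})$.
Three further assumptions of \cite{AN} are dropped: that $W\in L^\chi$ for some
$\chi>5$ in Scenario (1), that $W$ is piecewise continuous in Scenario (2), and that
the column sums of $\Ab$ are bounded when $q=1$.
\end{remark}

\begin{example}
In Scenario (2), take $W(x,y)=(1-\alpha)y^{-\alpha}$ with $0<\alpha<1$. Let $c_j$ be
the mean of this function over $y\in B_j^{(N)}$, and choose
$\kappa_i^{(N)}=N^\alpha$ and $p_{ij}=N^{-\alpha}c_j$. The rows of $\Ab$ sum to $1$,
and \eqref{eq:eps} holds for $q=\infty$ because the cell averages of an integrable
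function converge to it in $L^1$. So Theorem \ref{thm:main} applies. Here $W$ is
unbounded, the first column of $\Ab$ sums to $N^\alpha$, and the dilution condition
of \cite{AN} fails for $\alpha\ge1/2$.
\end{example}

\begin{remark}
When $d\ge2$, there is another reason to avoid the sampled kernel: its convergence,
stated in \cite[Proposition 8.4]{AN}, cannot follow from regularity alone. Take
$W(x,y)=x^{(2)}$, with $\nu$ uniform on $[0,1]^2$, and $S=\{x^{(2)}>1/2\}$. A step
kernel built on the cells has equal integrals over $S\times I$ and $S^c\times I$,
whereas those of $W$ are $3/8$ and $1/8$. Its distance to $W$ in cut norm is thus at
least $1/8$. Such a $W$ is excluded by \eqref{eq:eps}, so the two theorems of
\cite{AN} are not affected. The proof below is valid in every dimension.
\end{remark}

\section{Proofs: existence and uniqueness}\label{S:proof-exist}

\subsection{A contraction estimate}

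Freeze $N$ and the variables of Definition \ref{def:graph}. Let $\mathcal H$ be the
set of predictable $\R_+^N$-valued processes on $[0,T]$ that are integrable for
$\mathbf P\otimes dt$, identified when they agree almost everywhere. For
$a\in\mathcal H$, let $(\Phi a)_i(t)$ be the right-hand side of \eqref{eq:micro} with
$Z^a$ in place of $Z^{(N)}$. The process $\Phi a$ is predictable and nonnegative.
Given $\beta>0$, define a vector $D(a,b)$ and a number $\theta$ by
\[
D_i(a,b)=\E\int_0^Te^{-\beta t}|a_i(t)-b_i(t)|\,dt,\qquad
\theta=L_f\int_0^Te^{-\beta t}|h(t)|\,dt.
\]
Note that $\theta\to0$ as $\beta\to\infty$.

\begin{lem}\label{lem:contraction}
For $a,b\in\mathcal H$ and $i\le N$,
\[
\E\Big[\sup_{t\le T}|Z_i^a(t)-Z_i^b(t)|\Big]\le e^{\beta T}D_i(a,b)
\qquad\text{and}\qquad D(\Phi a,\Phi b)\le\theta A\,D(a,b).
\]
\end{lem}

\begin{proof}
The measure $|dZ_j^a-dZ_j^b|$ counts the atoms of $\pi_j$ between the graphs of $a_j$
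and $b_j$. By the compensation formula, its mean is $\E|a_j(s)-b_j(s)|\,ds$. This
gives the first bound, and also
\[
\E|(\Phi a)_i(t)-(\Phi b)_i(t)|\le
L_f\sum_jA_{ij}\int_0^t|h(t-s)|\,\E|a_j(s)-b_j(s)|\,ds.
\]
Multiply by $e^{-\beta t}=e^{-\beta(t-s)}e^{-\beta s}$ and integrate over $t$ to get
the second bound.
\end{proof}

\subsection{Proof of Propositions \ref{prop:micro} and \ref{prop:macro}}

Since $\Phi0$ is bounded, Lemma \ref{lem:contraction} shows that $\Phi$ maps
$\mathcal H$ to itself. For large $\beta$, it is a contraction for the complete
metric $\|D(a,b)\|_\infty$. The Hawkes processes are exactly the $Z^a$ with
$a=\Phi a$ in $\mathcal H$, and Proposition \ref{prop:micro} follows.

Likewise, the right-hand side of \eqref{eq:macro} maps the set of bounded nonnegative
functions to itself. Its Lipschitz constant for the norm
$\sup_{t,x}e^{-\beta t}|g(t,x)|$ is at most $\theta\|W\|_{\infty\to\infty}$, which is
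less than $1$ for large $\beta$. Hence it has a unique fixed point $\lambda$.
Continuity in $x$ is read off \eqref{eq:macro}, using Hypotheses \ref{hyp:coef} and
\ref{hyp:W}.\qed

\section{Proofs: convergence in large population}\label{S:proof-conv}

The assumptions of Theorem \ref{thm:main} are in force, and ``almost surely'' refers
to $\PP$. A sequence of vectors $v=v^{(N)}\in\R^N$ is called \emph{negligible} if
$\|v\|_\infty$ stays bounded and $\|v\|_q\to0$. We will show that the defect
$D(\Phi\ell,\ell)$ is negligible, and that multiplication by $A$ preserves this
property.

For $v\in\R^N$, let $\widehat v$ be the function equal to $v_i$ on $B_i^{(N)}$. Then
\begin{equation}\label{eq:hat}
\|\widehat v\|_q=\|v\|_q\qquad\text{and}\qquad\widehat{\Ab v}=K_N\widehat v.
\end{equation}

\subsection{Toolbox}

\begin{lem}[Concentration]\label{lem:edges}
Let $R=A-\Ab$.
\begin{enumerate}
\item[(i)] If $v=v^{(N)}\in[-1,1]^N$ is a function of $\ux$, then
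$\|Rv\|_\infty\to0$ almost surely. In particular, almost surely,
\begin{equation}\label{eq:rows}
\|A\one\|_\infty\le C_W+1\qquad\text{for all large }N.
\end{equation}
\item[(ii)] Almost surely, $\sup_{\|v\|_\infty\le1}\|Rv\|_1\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N\ge2$, condition on $\ux$ and fix $v\in[-1,1]^N$. Put
\[
S_i=\sum_j(\xi_{ij}-p_{ij})v_j,\qquad V_i=\sum_jp_{ij},\qquad L=3\log N,
\]
and call row $i$ \emph{bad for $v$} if $|S_i|>2\sqrt{L(V_i+L)}$. Since
$e^y\le1+y+y^2$ on $[-1,1]$, we have $\mathbb E[e^{\pm tS_i}\mid\ux]\le e^{t^2V_i}$
for $0\le t\le1$. By Markov's inequality with $t=\sqrt{L/(V_i+L)}$, each row is bad
with probability at most $2e^{-L}=2N^{-3}$, independently of the other rows. If row
$i$ is not bad, then Hypothesis \ref{hyp:dil} gives, with
$\gamma_N=\kappa_NL/N\to0$,
\begin{equation}\label{eq:good}
|(Rv)_i|=\frac{\kappa_i^{(N)}}N|S_i|\le2\sqrt{\gamma_N(C_W+\gamma_N)}.
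\end{equation}
This bound is pathwise, so the dependence of $\kappa_i^{(N)}$ on the edges is
harmless.

(i) Some row is bad for $v$ with probability at most $2N^{-2}$. Apply the
Borel--Cantelli lemma, and take $v=\one$ to obtain \eqref{eq:rows}.

(ii) By convexity, it suffices to consider $v\in\{-1,1\}^N$. Let
$k=\lceil N/\log N\rceil$. The probability that some such $v$ has at least $k$ bad
rows is at most
\[
2^N N^k(2N^{-3})^k\le2^NN^{-k}\le(2/e)^N.
\]
So almost surely, for large $N$, every such $v$ has fewer than $N/\log N$ bad rows.
By \eqref{eq:rows}, these contribute at most $(2C_W+1)/\log N$ to $\|Rv\|_1$. The
other rows satisfy \eqref{eq:good}.
\end{proof}

\begin{lem}[Stability]\label{lem:stability}
Almost surely, for every negligible sequence $v$, the sequence $Av$ is negligible.
\end{lem}

\begin{proof}
By \eqref{eq:rows}, $\|Av\|_\infty\le(C_W+1)\|v\|_\infty$ for large $N$. This gives
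boundedness and settles the case $q=\infty$. For $q=1$, write $A=R+\Ab$ and
$K_N=(K_N-W)+W$. By \eqref{eq:hat}, for any $b>0$,
\[
\|Av\|_1\le\|Rv\|_1+\varepsilon_N\|v\|_\infty+b\|v\|_1
+\|v\|_\infty\iint_{\{W>b\}}W\,d\nu\,d\nu.
\]
Let $N\to\infty$, using Lemma \ref{lem:edges}(ii), and then $b\to\infty$.
\end{proof}

\subsection{From the graph to the limit kernel}

Define $X_N:I\to I$ by $X_N(u)=x_i$ for $u\in B_i^{(N)}$. We use two properties of
the positions. Almost surely,
\begin{gather}
\int_I\psi\circ X_N\,d\nu=\frac1N\sum_i\psi(x_i)\longrightarrow\int_I\psi\,d\nu
\quad\text{for all bounded, $\nu$-a.e.\ continuous }\psi,\label{eq:weak}\\
\eta_N:=\|F\circ X_N-F\|_\infty\longrightarrow0.\label{eq:rank}
\end{gather}
In Scenario (2), \eqref{eq:weak} is the convergence of Riemann sums, and
$\eta_N\le1/N$. In Scenario (1), \eqref{eq:weak} expresses the almost sure weak
convergence of the empirical measures of an i.i.d.\ sequence
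(\cite[Theorem 11.4.1]{Dudley} and \cite[Theorem 2.7]{Billingsley}). Moreover,
$F(x_1)<\dots<F(x_N)$ is an ordered uniform sample, whose empirical distribution
function equals $i/N$ at $F(x_i)$. The Glivenko--Cantelli theorem thus gives
$\max_i|F(x_i)-i/N|\to0$, which implies \eqref{eq:rank}.

\begin{lem}[Consistency]\label{lem:consistency}
For each bounded continuous $g:I\to\R$, almost surely,
\[
\|A\,g(\ux)-(Wg)(\ux)\|_q\longrightarrow0.
\]
\end{lem}

\begin{proof}
We may assume $\|g\|_\infty\le1$ and, by Lemma \ref{lem:edges}(i), replace $A$ with
$\Ab$. Fix a realisation satisfying \eqref{eq:eps}, \eqref{eq:weak} and
\eqref{eq:rank}. By \eqref{eq:hat}, we must show that $\|e_N\|_q\to0$, where
\[
e_N=K_Ng_N-(Wg)\circ X_N,\qquad g_N=g\circ X_N.
\]

\textit{Step 1 - Comparison with a fixed level.} For $m\ge1$, let
\[
e_{N,m}=(K_N-K_m)g_N+K_m(g_N-g)+(K_mg-Wg)\circ X_N.
\]
We claim that
\begin{equation}\label{eq:level}
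\limsup_{N\to\infty}\|e_{N,m}\|_q\le2\varepsilon_m.
\end{equation}
The first term of $e_{N,m}$ has norm at most $\varepsilon_N+\varepsilon_m$. For the
second, let $B$ be a cell of level $m$. Its indicator is $\nu$-a.e.\ continuous. It
differs from $\one_B\circ X_N$ only where $F$ is within $\eta_N$ of an endpoint of
the interval defining $B$, hence on a set of measure at most $4\eta_N$. By
\eqref{eq:weak} and \eqref{eq:rank},
\[
\int_Bg_N\,d\nu=\int_I(\one_Bg)\circ X_N\,d\nu+O(\eta_N)\longrightarrow\int_Bg\,d\nu.
\]
As $K_m$ is a fixed step kernel, $K_m(g_N-g)\to0$ uniformly. The third term has norm
at most $\varepsilon_m$ if $q=\infty$. If $q=1$, its norm tends to
$\|K_mg-Wg\|_1\le\varepsilon_m$, by \eqref{eq:weak} with $\psi=|K_mg-Wg|$. This
proves \eqref{eq:level}.

\smallskip
\textit{Step 2 - Two consecutive levels.} Since
$e_N-e_{N,m}=K_mg-(K_mg)\circ X_N$, we have $e_N(u)=e_{N,m}(u)$ whenever $u$ and
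$X_N(u)$ lie in the same cell of level $m$. Fix $m\ge2$, and let $N$ be so large that
$\eta_N<1/(m(m+1))$. A point $k/m$ with $0<k<m$ is at distance at least $1/(m(m+1))$
from every point $l/(m+1)$, because $m$ and $m+1$ are coprime. So the interval
between $F(u)$ and $F(X_N(u))$ cannot contain points of both kinds. Hence $u$ and
$X_N(u)$ share a cell of level $m$ or a cell of level $m+1$, and
\[
|e_N|\le|e_{N,m}|+|e_{N,m+1}|\qquad\text{everywhere on }I.
\]
By \eqref{eq:level}, $\limsup_N\|e_N\|_q\le2\varepsilon_m+2\varepsilon_{m+1}$. Let
$m\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Choose $\beta$, independent of $N$, such that $\theta(C_W+1)\le1/2$. We take $N$
large enough for \eqref{eq:rows} to hold.

\smallskip
\textit{Step 1 - The defect $\rho=D(\Phi\ell,\ell)$ is almost surely negligible.}
Let $r(s)=A\lambda_s(\ux)-(W\lambda_s)(\ux)$. By \eqref{eq:macro}, the arguments of
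$f$ in $(\Phi\ell)_i(t)$ and in $\ell_i(t)$ differ by
\[
\sum_jA_{ij}\int_{(0,t)}h(t-s)\big(d\Zb_j(s)-\ell_j(s)\,ds\big)
+\int_0^th(t-s)\,r_i(s)\,ds.
\]
Under $\mathbf P$, the terms of the sum are independent and centred. The variance of
the sum is
\[
\sum_jA_{ij}^2\int_0^th(t-s)^2\ell_j(s)\,ds
\le\frac{\kappa_N}N\,(C_W+1)\,\sup_{[0,T]\times I}\lambda\,\int_0^Th(s)^2\,ds.
\]
Consequently, for a constant $C$ independent of $i$ and $N$,
\begin{equation}\label{eq:defect}
\rho_i\le C\sqrt{\kappa_N/N}+\theta\int_0^T|r_i(s)|\,ds.
\end{equation}
For each $s$, Lemma \ref{lem:consistency} gives $\|r(s)\|_q\to0$ almost surely. By
Fubini's theorem, almost surely this convergence holds for almost every $s\in[0,T]$.
Moreover, $\|r(s)\|_\infty$ is bounded uniformly in $s$ and $N$, by \eqref{eq:rows}.
Dominated convergence gives $\int_0^T\|r(s)\|_q\,ds\to0$, and \eqref{eq:defect} shows
that $\rho$ is negligible.

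\smallskip
\textit{Step 2 - Conclusion.} Let $\delta=D(\lambda^{(N)},\ell)$, which is a finite
vector. Since $\lambda^{(N)}=\Phi\lambda^{(N)}$, Lemma \ref{lem:contraction} gives
\[
\delta\le D(\Phi\lambda^{(N)},\Phi\ell)+D(\Phi\ell,\ell)\le\theta A\delta+\rho.
\]
The matrix $\theta A$ has nonnegative entries and row sums at most $1/2$. Iterating,
we obtain
\[
\|\delta\|_q\le\sum_{k\ge0}\theta^k\|A^k\rho\|_q.
\]
Almost surely, each term tends to $0$ as $N\to\infty$, by Step 1 and Lemma
\ref{lem:stability}. The $k$th term is at most $2^{-k}\|\rho\|_\infty$, so the sum
tends to $0$ as well. Finally, $\Delta^{(N)}\le e^{\beta T}\delta$ by Lemma
\ref{lem:contraction}.\qed

\end{document}
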